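# An exact threshold law for the response of dilute ³He–⁴He mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the multiphonon background next to the particle–hole band and the phonon–roton line in the zero temperature response of dilute ³He–⁴He mixtures. The momentum transfer $q$ is finite, and no approximation is made for the wave function. The conservation laws give the amplitude for emitting a soft phonon together with either excitation, through next-to-leading order. The background starts without a gap. Its terms linear and quadratic in the distance from the line are fixed by the energy and strength of the line and by their derivatives with respect to momentum and density. In the particle–hole sector, the ratio of slope to strength is the same for $S_{33}$, $S_{34}$ and $S_{44}$, and obeys a positive lower bound. The results are exact at leading order in the concentration, under the usual regularity assumptions of a low energy theorem. Present microscopic theories violate them: at small $q$, the two forms of the ³He self-energy in use give 1.70 and 0.32 times the exact slope.

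## 1. INTRODUCTION

Neutron scattering from dilute helium mixtures at $q$ between 1 and 2 Å⁻¹ shows a ³He particle–hole band and the ⁴He phonon–roton line [1]. Both are accompanied by multiple excitations. These carry a large part of the $f$-sum rule, and they are the hardest part of the response to compute in a dense, strongly correlated liquid.

The response has been studied with dispersion relations, polarization potentials and a correlated RPA [2]. Sum rules pointed to the importance of the cross term $S_{34}$ [3]. Fabrocini, Vichi, Mazzanti and Polls [4] computed all the partial responses in Correlated Basis Function (CBF) perturbation theory and reached semiquantitative agreement with experiment. Their particle–hole band has no phonon tail, and a gap separates their phonon–roton line from the background. Later work improved the ³He spectrum [5].

The most complete microscopic scheme is now Dynamic Many-Body Theory (DMBT), developed for pure ⁴He [6] and recently for impurities [7]. It dresses the intermediate states and describes most of the background of pure ⁴He. Between 1 and 2 Å⁻¹, however, the measured background is stronger than the calculated one [8]. All these calculations rely on approximate vertices whose error is not controlled.

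Here we obtain the first two terms of the background above each line exactly. We combine Low's method for soft photons [9] with the quantum form of Lighthill's acoustic source [10].

The leading phonon–quasiparticle vertex is due to Landau and Khalatnikov and, for ³He, to Baym and Ebner [11]. Soft factors for phonon scattering amplitudes are given in Ref. [12], and the two-phonon response at small $q$ in Ref. [13]. Thresholds for decay and for multiphonon production were studied by Pitaevskii and Iordanskii [14]. In one dimension, edge exponents are known to follow from the dispersion relation [15]. To our knowledge, neither the threshold coefficients of the helium responses at finite $q$ nor the next-to-leading theorem for the density probe has been given before.

We set $\hbar=1$ and use the Hamiltonian

$$
H=-\sum_j\frac{\nabla_j^2}{2m_j}+\sum_{i<j}V(r_{ij}),\qquad m_j=m_3\ \text{or}\ m_4 . \tag{1}
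$$

The ⁴He component has $N$ atoms at density $n$, and $x_3,x_4$ are the concentrations.

Section 2 derives an exact formula for the emission amplitude. Section 3 expands it, obtains the threshold law and checks it. Section 4 evaluates the law and compares it with CBF theory and DMBT. Section 5 contains the conclusions.

## 2. THE RESPONSE IN THE DILUTE LIMIT

Let $\rho_\alpha(\mathbf q)=\sum_{j\in\alpha}e^{i\mathbf q\cdot\mathbf r_j}$, with $\alpha=3,4$. We normalize the partial responses $S_{\alpha\beta}$ as in Ref. [4].

Let $|\mathbf p\rangle$ be the exact state of one ³He quasiparticle. Its energy $\epsilon(p;n)$ is measured from the ground state of the pure liquid, and its velocity is $\mathbf v=\nabla\epsilon$. Below the phonon–roton line, and at leading order in $x_3$,

$$
\sqrt{x_\alpha x_\beta}\,S_{\alpha\beta}=x_3\,\overline{R_{\alpha\beta}},\qquad
R_{\alpha\beta}=\sum_f\langle\mathbf p|\rho_\alpha^\dagger|f\rangle\langle f|\rho_\beta|\mathbf p\rangle\,
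\delta\big(\omega-E_f+\epsilon(p)\big). \tag{2}
$$

The bar averages $\mathbf p$ over the Fermi sphere. We take $q>2k_F$, so that there is no Pauli blocking ($k_F=0.31$ Å⁻¹ at $x_3=4.7\%$). Collisions between ³He atoms are of relative order $x_3$. The spin response is also given by $R_{33}$.

The particle–hole band is described by the form factors

$$
F_\alpha(\mathbf p;\mathbf q)=\langle\mathbf p+\mathbf q|\rho_\alpha(\mathbf q)|\mathbf p\rangle,\qquad W_{\alpha\beta}=F_\alpha F_\beta . \tag{3}
$$

We choose the one-excitation states invariant under the product of parity and time reversal, which makes their matrix elements real. The phonon–roton line has energy $\omega_q$ and strength $Z_q$. At leading order in $x_3$ it is that of the pure liquid.

We make three assumptions. The first two are as follows.

**(i)** The initial and final excitations are stable and subsonic. Their energies and form factors are smooth in the momenta and in $n$. Just above a line, the only final states are the same excitation plus long wavelength phonons.

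**(ii)** For small $k$,

$$
\omega_k=ck\,[1+O(k^2)],\qquad Z_k=\frac{k}{2m_4c}\,[1+O(k^2)], \tag{4}
$$

where $c$ is the thermodynamic sound velocity. The phonon width, of order $k^5$, is negligible here.

The measured spectra satisfy the kinematic conditions in (i) for the ⁴He line at $1.1\le q\le1.7$ Å⁻¹, and for ³He momenta up to about 1.7 Å⁻¹. The third assumption is stated in Section 2.2.

### *2.1 THE REDUCTION FORMULA*

The total mass and momentum densities are

$$
M(\mathbf k)=m_3\rho_3(\mathbf k)+m_4\rho_4(\mathbf k),\qquad
\mathbf G(\mathbf k)=\tfrac12\sum_j\{\mathbf p_j,e^{i\mathbf k\cdot\mathbf r_j}\}.
$$

They obey the conservation laws

$$
[H,M]=\mathbf k\cdot\mathbf G,\qquad [H,G_a]=k_b\,\Pi_{ab}(\mathbf k), \tag{5}
$$

where the stress tensor at $\mathbf k=0$ is

$$
\Pi_{ab}(0)=\sum_j \frac{p_{ja}p_{jb}}{m_j}-\sum_{i<j}(\mathbf r_{ij})_a\,\partial_bV(r_{ij}).
$$

With $c_k=\omega_k/k$ and $\hat{\mathbf k}=\mathbf k/k$, define

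$$
Q^\dagger=M+\frac{\hat{\mathbf k}\cdot\mathbf G}{c_k},\qquad
T=\hat k_a\hat k_b\Pi_{ab}-c_k^2M . \tag{6}
$$

Equation (5) gives two exact identities, the second for any pair of eigenstates:

$$
[H,Q^\dagger]=\omega_kQ^\dagger+\frac{k}{c_k}T, \tag{7}
$$

$$
\langle f|T|i\rangle=\left[\frac{(E_f-E_i)^2}{k^2}-c_k^2\right]\langle f|M|i\rangle . \tag{8}
$$

By Eq. (8), $T$ can neither create nor destroy a single phonon in the pure liquid. The continuity equation also gives $\langle\mathbf k|Q^\dagger|0\rangle=2m_4\sqrt{NZ_k}$.

Consider a final state with a phonon $\mathbf k$ and a quasiparticle $\mathbf p'=\mathbf p+\mathbf q-\mathbf k$. Its energy is $E_f=\epsilon(p')+\omega_k$. The outgoing state is

$$
|f\rangle=\frac{1}{2m_4\sqrt{NZ_k}}\left[Q^\dagger+\frac{k}{c_k}\,\frac{1}{E_f-H-i0}\,T\right]|\mathbf p'\rangle . \tag{9}
$$

Equation (7) shows that this is an eigenstate with energy $E_f$. Far from the impurity, the second term cancels the multiphonon part of $Q^\dagger|0\rangle$ and leaves the one-phonon part unchanged. The state is therefore normalized.

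To compute $\langle f|\rho_\alpha|\mathbf p\rangle$, we move $Q$ to the right of $\rho_\alpha$. The definition of $\mathbf G$ and the adjoint of Eq. (7) give

$$
[Q,\rho_\alpha(\mathbf q)]=\frac{\hat{\mathbf k}\cdot\mathbf q}{c_k}\,\rho_\alpha(\mathbf q-\mathbf k),\qquad
Q|\mathbf p\rangle=\frac{k}{c_k}\,\frac{1}{\epsilon(p)-\omega_k-H}\,T^\dagger|\mathbf p\rangle .
$$

Hence

$$
\langle f|\rho_\alpha(\mathbf q)|\mathbf p\rangle=\frac{Y_\alpha}{2m_4c_k\sqrt{NZ_k}}
=\frac{Y_\alpha\,[1+O(k^2)]}{\sqrt{2m_4cNk}}, \tag{10}
$$

with

$$
\begin{aligned}
Y_\alpha={}&(\hat{\mathbf k}\cdot\mathbf q)\,F_\alpha(\mathbf p;\mathbf q-\mathbf k)
+k\,\langle\mathbf p'|T^\dagger\frac{1}{E_f-H+i0}\,\rho_\alpha|\mathbf p\rangle\\
&+k\,\langle\mathbf p'|\rho_\alpha\,\frac{1}{\epsilon(p)-\omega_k-H}\,T^\dagger|\mathbf p\rangle .
\end{aligned}\tag{11}
$$

Equation (11) involves no expansion.

### *2.2 THE STRESS MATRIX ELEMENTS*

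The third assumption is the usual one of a low energy theorem.

**(iii)** As $k\to0$ at fixed $\hat{\mathbf k}$, the only singularities in the resolvent terms of Eq. (11) are the poles from one-excitation intermediate states. The remainder tends to its connected value at $k=0$. The matrix element of $T$ between one-excitation states is smooth to first order in $k$.

The operator $T$ was chosen to make this consistent with the presence of gapless phonons:

- It has no one-phonon matrix element, so it produces no phonon pole. As $k\to0$ it induces neither a density change nor a flow, just like a uniform perturbation at fixed $N$.
- Far from a quasiparticle, the density and velocity disturbances fall off as $r^{-3}$. They enter $T$ only quadratically or with two further gradients. The stress cloud thus decays as $r^{-5}$ and has a finite first moment.
- An intermediate soft phonon $\mathbf k'$ contributes at most a factor $k'^{-1/2}$ at each end and one energy denominator. The resulting integral, of the type $\int d^3k'/[k'(k'\pm k)]$, is continuous at $k=0$ in three dimensions.

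The values at $k=0$ can be found exactly. Adding $\lambda\,\hat k_a\hat k_b\Pi_{ab}(0)$ to $H$ is equivalent, to first order, to compressing the box by the fraction $\lambda$ along $\hat{\mathbf k}$. The density and all momentum components along $\hat{\mathbf k}$ are then multiplied by $1+\lambda$. The derivative with respect to $\lambda$ is therefore

$$
\mathcal D=n\partial_n+(\hat{\mathbf k}\cdot\mathbf p)\,\hat{\mathbf k}\cdot\nabla_p+(\hat{\mathbf k}\cdot\mathbf q)\,\hat{\mathbf k}\cdot\nabla_q . \tag{12}
$$

The remaining part of $T(0)$ is $-c^2M(0)$, a constant that exceeds its pure liquid value by $-m_3c^2$. The Hellmann–Feynman theorem gives the connected expectation value of $T(0)$:

$$
\tau(\mathbf p)=n\partial_n\epsilon+(\hat{\mathbf k}\cdot\mathbf p)(\hat{\mathbf k}\cdot\mathbf v)-m_3c^2 . \tag{13}
$$

Since $T^\dagger(\mathbf k)=T(-\mathbf k)$ and the matrix elements are real, $\langle\mathbf P-\mathbf k/2|T^\dagger|\mathbf P+\mathbf k/2\rangle$ is even in $\mathbf k$. It thus equals $\tau(\mathbf P)+o(k)$.

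Finally, let $\mathcal G_{\mathbf p}$ be the resolvent $[\epsilon(p)-H]^{-1}$ with the state $|\mathbf p\rangle$ removed. First order perturbation theory for the two states in $F_\alpha$ gives

$$
\langle\mathbf p+\mathbf q|\,T(0)\,\mathcal G_{\mathbf p+\mathbf q}\,\rho_\alpha+\rho_\alpha\,\mathcal G_{\mathbf p}\,T(0)\,|\mathbf p\rangle=\mathcal DF_\alpha . \tag{14}
$$

This sums all the intermediate states other than the poles, whatever their number of excitations.

## 3. SOFT PHONON FINAL STATES

### *3.1 THE AMPLITUDE*

The poles in Eq. (11) come from the states $|\mathbf p+\mathbf q\rangle$ and $|\mathbf p-\mathbf k\rangle$. Their denominators follow from

$$
\omega_k+\epsilon(\mathbf P-\mathbf k/2)-\epsilon(\mathbf P+\mathbf k/2)=k\,[c-\hat{\mathbf k}\cdot\mathbf v(\mathbf P)]+O(k^3).
$$

Put $h=\tau/(c-\hat{\mathbf k}\cdot\mathbf v)$. Equations (11), (13) and (14) give

$$
\begin{aligned}
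Y_\alpha={}&(\hat{\mathbf k}\cdot\mathbf q)F_\alpha(\mathbf p;\mathbf q-\mathbf k)
+h(\mathbf p+\mathbf q-\mathbf k/2)\,F_\alpha(\mathbf p;\mathbf q)\\
&-h(\mathbf p-\mathbf k/2)\,F_\alpha(\mathbf p-\mathbf k;\mathbf q)+k\,\mathcal DF_\alpha+o(k).
\end{aligned}\tag{15}
$$

On expanding the form factors, the $\mathbf q$ derivative from the first term cancels the one in $\mathcal D$. Define

$$
u(\mathbf p)=\hat{\mathbf k}\cdot\mathbf p+h(\mathbf p)
=\frac{n\partial_n\epsilon+c\,\hat{\mathbf k}\cdot\mathbf p-m_3c^2}{c-\hat{\mathbf k}\cdot\mathbf v}. \tag{16}
$$

The amplitude becomes

$$
Y_\alpha=\big[u(\mathbf p+\mathbf q-\tfrac{\mathbf k}{2})-u(\mathbf p-\tfrac{\mathbf k}{2})\big]F_\alpha
+k\big[n\partial_n+u(\mathbf p)\,\hat{\mathbf k}\cdot\nabla_p\big]F_\alpha+o(k). \tag{17}
$$

The same derivation applies to the phonon–roton line. The initial state is now $|0\rangle$, the form factor is $F=\sqrt{NZ_q}$, and $\partial_n$ acts at fixed $N$. In Eqs. (13) and (16) we replace $\epsilon$ by $\omega_q$ and omit $m_3c^2$. The third term of Eq. (15) is absent, by Eq. (8). The result is

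$$
Y=u(\mathbf q-\tfrac{\mathbf k}{2})\,F+k\big(\tfrac12+n\partial_n\big)F+o(k). \tag{18}
$$

### *3.2 THE THRESHOLD LAW*

Let $\nu=\omega-\epsilon(\mathbf p+\mathbf q)+\epsilon(\mathbf p)$ be the distance from the line. Define

$$
b=u(\mathbf p+\mathbf q)-u(\mathbf p),\qquad s=c-\hat{\mathbf k}\cdot\mathbf v(\mathbf p+\mathbf q),\qquad
\kappa=\frac{1}{4\pi^2nm_4c},
$$

and let $\langle\cdots\rangle$ denote the average over $\hat{\mathbf k}$.

Energy conservation reads $\nu=sk+\tfrac12ak^2+O(k^3)$, with $a=-\hat{\mathbf k}\cdot\nabla_qs$. Since $s>0$, it has a small root $k$ only for $\nu>0$. By Eq. (10), the one-phonon states contribute

$$
\kappa\Big\langle\int k\,dk\;Y_\alpha Y_\beta\,\delta\big(\nu-sk-\tfrac12ak^2\big)\Big\rangle
=\kappa\Big\langle\frac{\nu}{s^2}\Big(1-\frac{3a\nu}{2s^2}\Big)\,Y_\alpha Y_\beta\Big|_{k=\nu/s}\Big\rangle+o(\nu^2). \tag{19}
$$

Write $W=W_{\alpha\beta}$. Equation (17) gives

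$$
Y_\alpha Y_\beta=b^2W+kb\,\big[n\partial_nW+\hat{\mathbf k}\cdot\nabla_p(uW)-W\,\hat{\mathbf k}\cdot\nabla_qb\big]+o(k),
$$

where $u=u(\mathbf p)$. The last term in the bracket combines with the term in $a$ through

$$
\frac{b\,\hat{\mathbf k}\cdot\nabla_qb}{s^3}+\frac{3ab^2}{2s^4}=\frac12\,\hat{\mathbf k}\cdot\nabla_q\frac{b^2}{s^3}.
$$

Each further soft phonon brings a factor $\int k\,dk\sim\nu^2$, so states with two or more contribute $O(\nu^3)$. We obtain the main result:

$$
\boxed{\,R_{\alpha\beta}=W_{\alpha\beta}\,\delta(\nu)+\theta(\nu)\Big\{A\,W_{\alpha\beta}\,\nu+B[W_{\alpha\beta}]\,\nu^2+o(\nu^2)\Big\}\,} \tag{20}
$$

$$
A=\kappa\Big\langle\frac{b^2}{s^2}\Big\rangle,\qquad
B[W]=\kappa\Big\langle\frac{b}{s^3}\big[n\partial_nW+\hat{\mathbf k}\cdot\nabla_p(uW)\big]-\frac W2\,\hat{\mathbf k}\cdot\nabla_q\frac{b^2}{s^3}\Big\rangle . \tag{21}
$$

Here $\nabla_p$ acts at fixed $\mathbf q$, $\nabla_q$ acts at fixed $\mathbf p$, and both act at fixed $\hat{\mathbf k}$.

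For the phonon–roton line, the same steps applied to Eq. (18) give

$$
S_{44}=Z_q\,\delta(\nu)+\theta(\nu)\big\{A\,Z_q\,\nu+B_4\,\nu^2+o(\nu^2)\big\},
$$

$$
B_4=\kappa\Big\langle\frac{b}{s^3}\,\partial_n(nZ_q)-\frac{Z_q}{2}\,\hat{\mathbf k}\cdot\nabla_q\frac{b^2}{s^3}\Big\rangle , \tag{22}
$$

with $\nu=\omega-\omega_q$, $b=u(\mathbf q)$ and $s=c-\hat{\mathbf k}\cdot\nabla\omega_q$.

Apart from $n$, $c$ and the masses, every quantity on the right of Eqs. (21) and (22) is a property of the line itself.

### *3.3 CHECKS*

*Weakly coupled impurity.* For a contact coupling $g$ to the ⁴He density, Eq. (16) gives $u=gn/(c-\hat{\mathbf k}\cdot\mathbf v)-m_3c$. With $F_3=1$, Eq. (17) reproduces the two first order amplitudes for emission before and after the probe acts.

*Bogoliubov gas.* This tests the subleading term at arbitrary $q$. In units $m_4=c=1$,

$$
Z_q=\frac{q}{\sqrt{4+q^2}},\qquad n\partial_n\omega_q=Z_q,\qquad n\partial_n\ln Z_q=-\tfrac12(1-Z_q^2).
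$$

The cubic Hamiltonian is $\int[\delta n(\nabla\theta)^2/2-\delta n(\nabla\delta n)^2/8n^2]$, where $\theta$ is the phase. With $\mathbf P=\mathbf q-\mathbf k/2$, its vertices for $\mathbf q\to(\mathbf q-\mathbf k,\mathbf k)$ and $0\to(\mathbf q-\mathbf k,\mathbf k,-\mathbf q)$ are

$$
V_+=\sqrt{\tfrac{k}{2N}}\,\big[\hat{\mathbf k}\cdot\mathbf P+Z_P+O(k^2)\big],\qquad
V_-=-\sqrt{\tfrac{k}{2N}}\,\big[\tfrac{q^2}{4}(Z_q+Z_q^{-1})+O(k)\big].
$$

Perturbation theory gives the amplitude

$$
\sqrt{NZ_q}\left[\frac{V_+}{\omega_{|\mathbf q-\mathbf k|}+\omega_k-\omega_q}-\frac{V_-}{\omega_{|\mathbf q-\mathbf k|}+\omega_k+\omega_q}\right].
$$

This corresponds to $Y/F=u(\mathbf P)+k(1+Z_q^2)/4$, in agreement with Eq. (18). The branch is supersonic, so the check concerns the amplitude only.

*Excess volume.* The excess volume parameter $\alpha_0$ is defined by $n\partial_n\epsilon(0)=(1+\alpha_0)m_4c^2$. At $\mathbf p=0$ and $q\to0$, Eqs. (8) and (13) give $m_3+m_4F_4=-\tau/c^2$. Thus $F_4\to-(1+\alpha_0)$, the value of Bardeen, Baym and Pines [16].

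## 4. EXACT AND APPROXIMATE RESPONSES

Equation (20) is linear in $W$. It therefore holds directly for the measured scattering function, with no need to separate the partial responses.

The coefficient $A$ does not depend on $\alpha$ or $\beta$. The cross term thus changes the onset of the background by exactly the factor by which it changes the quasiparticle line. The channels first differ at order $\nu^2$, through the derivatives of $W_{\alpha\beta}$.

The Fermi average is dominated by $\mathbf p=0$ at small $x_3$, and there $A$ has a closed form. Put $\mu=\hat{\mathbf k}\cdot\hat{\mathbf q}$ and $w=v(q)/c$. Equation (16) gives

$$
b=\frac{\eta+cd\,\mu}{c\,(1-w\mu)}, \tag{23}
$$

where

$$
\begin{array}{lll}
{}^3\text{He line:}&\eta=n\partial_n[\epsilon(q)-\epsilon(0)],&d=q+[(1+\alpha_0)m_4-m_3]\,v(q);\\[2pt]
{}^4\text{He line:}&\eta=n\partial_n\omega_q,&d=q .
\end{array}
$$

For $j=0,1,2$, the averages $\langle\mu^j(1-w\mu)^{-4}\rangle$ equal $3+w^2$, $4w$ and $1+3w^2$, each divided by $3(1-w^2)^3$. Hence

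$$
A=\frac{(3+w^2)\,\eta^2+8w\,\eta\,cd+(1+3w^2)\,c^2d^2}{12\pi^2nm_4c^5\,(1-w^2)^3}. \tag{24}
$$

Minimizing over $\eta$ gives a bound that does not require the density derivative of the spectrum:

$$
A\ \ge\ A_{\min}=\frac{d^2}{4\pi^2nm_4c^3\,(3+w^2)(1-w^2)}\ \ge\ \frac{d^2}{12\pi^2nm_4c^3}. \tag{25}
$$

Table 1 evaluates these bounds. We use $n=0.02185$ Å⁻³, $c=238$ m/s and $\alpha_0=0.284$ [17]. For ³He we take the empirical spectrum used in Ref. [4],

$$
\epsilon(q)-\epsilon(0)=\frac{q^2}{2m_3^*(1+\gamma q^2)},\qquad m_3^*=2.3\,m_3,\quad\gamma=0.132\ \text{Å}^2 .
$$

**Table 1.** Lower bounds on the slope $A$, in units of $10^{-3}$ K⁻². The columns $w$ and $cd$ refer to ³He. The ⁴He column is the last bound in Eq. (25), which depends only on $q$, $n$ and $c$.

| $q$ (Å⁻¹) | $w$ | $cd$ (K) | ³He line | ⁴He line |
|---|---|---|---|---|
| 1.1 | 0.31 | 24.6 | 1.5 | 0.9 |
| 1.3 | 0.33 | 28.5 | 2.1 | 1.3 |
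| 1.5 | 0.34 | 32.3 | 2.7 | 1.7 |
| 1.7 | 0.34 | 35.9 | 3.3 | 2.2 |

The calculation of Ref. [4] gives zero for both slopes. It omits the imaginary part of the coupling of particle–hole states to phonons. Its gap above the ⁴He line comes from using Feynman energies in the two-phonon denominators. The phonon tail of the band survives as $x_3\to0$, whereas a two-particle–two-hole tail is of relative order $x_3$.

DMBT has a continuum in the right place, so its coefficient can be tested. We use the working formulas of Ref. [7].

*The ³He line.* Take $q\to0$, where $\eta=O(q^2)$ is negligible. The exact slope is $d^2/(12\pi^2nm_4c^3)$, with

$$
d=\frac{(1+\alpha_0)m_4+m_3^*-m_3}{m_3^*}\,q . \tag{26}
$$

Supply the approximate theory with exact static structure functions. The squared vertex of its unrenormalized self-energy, Eq. (3.13) of Ref. [7], then tends to $(\mathbf q\cdot\mathbf k/2m_3)^2(1+\alpha_0)^2/(NZ_k)$. One-phonon CBF theory has the same vertex. Integration over $\mathbf k$ gives

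$$
\frac{|\mathrm{Im}\,\Sigma_u|}{\pi}=\frac{d_u^2\,\nu^3}{12\pi^2nm_4c^3},\qquad d_u=\frac{(1+\alpha_0)m_4}{m_3}\,q . \tag{27}
$$

The corresponding background is $|\mathrm{Im}\,\Sigma|/\pi\nu^2$.

The renormalized self-energy preferred in Ref. [7] is $\Sigma_r=\Sigma_u/(1-2m_3\Sigma_u/q^2)$. It multiplies the imaginary part by $(m_3/m_3^*)^2$, so that

$$
d_r=\frac{(1+\alpha_0)m_4}{m_3^*}\,q .
$$

This lacks the term $m_3^*-m_3$ of Eq. (26), which is the sound radiated by the backflow. With the measured parameters,

$$
A_u/A=1.70,\qquad A_r/A=0.32 . \tag{28}
$$

A correct effective mass and a correct static structure are thus not enough to give the correct background.

*The ⁴He line.* When one leg $\mathbf k$ is soft, the DMBT vertex, Eq. (3.7) of Ref. [7], tends to

$$
-\sqrt{Z_k/N}\,(\tilde\eta+cq\mu).
$$

The term $\tilde\eta$ contains the triplet function. It is even in $\mu$, because that function is symmetric in its momenta.

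Let $z=Z_q/S(q)$ be the pole residue, with $S(q)$ the static structure function. The dressed intermediate line contributes a factor $z$ to the background and the outer propagator a factor $z^2$. The line itself has strength $zS(q)$. Therefore

$$
A_{\rm DMBT}=\kappa\Big\langle\frac{z^2(\tilde\eta+cq\mu)^2}{s^4}\Big\rangle,\qquad\text{whereas}\qquad
A=\kappa\Big\langle\frac{(\eta+cq\mu)^2}{s^4}\Big\rangle . \tag{29}
$$

The Doppler coupling $cq\mu$ is reduced by the factor $z$, whatever triplet function is used. At the maxon the even and odd terms do not interfere, and the Doppler part of the slope is too small by $z^2$. The CBF residue $z=0.75$ at $q=1.1$ Å⁻¹ [4] would make this factor 0.56.

This deficit has the same sign as the discrepancy reported in Ref. [8] and lies in the same momentum range. A threshold expansion cannot show that it accounts for all of that discrepancy.

## 5. CONCLUSIONS

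We have derived the first two terms of the background above the particle–hole band and above the phonon–roton line of dilute ³He–⁴He mixtures. They hold at finite momentum transfer and at any interaction strength. In the particle–hole sector they cover all three partial responses. They require only the energies and strengths of the lines as functions of momentum and density, so they can be tested with neutron data taken at neighbouring pressures.

The law replaces the gap of the CBF response by a linear onset with a strictly positive slope. It also identifies two defects of DMBT: the missing backflow radiation in the renormalized ³He self-energy, and the reduced Doppler coupling of the ⁴He line. Equations (17) and (18) give the limits that improved vertices must satisfy.

The derivation rests on assumptions (i)–(iii), which we have not proved from the Schrödinger equation. The expansion applies at energies small compared with the distance to the next threshold, and it does not determine the energies or strengths of the lines. Effects of relative order $x_3$, including collisional widths and the cross term under the phonon–roton line, still require a separate calculation.
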